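\documentclass[aps,reprint,onecolumn,pre]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Se}{S_{\text{ent}}}
\newcommand{\bSe}{\overline{S}_{\text{ent}}}
\begin{document}

\title{Diagonal entropy, entanglement and chaos in the thermodynamic limit of the Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quenches in the Dicke model with a large number $N$ of atoms, followed for an infinite time. We prove that, up to $o(\ln N)$, the time-averaged entanglement entropy is at least $\frac12S_d+\frac14\ln N$, where $S_d$ is the diagonal entropy, and never less than $\frac12\ln N$. This holds for almost all parameters and at every energy except those of the classical stationary points, whether the motion is regular, mixed or chaotic. For quenches of size $N^{-\alpha}$, which stay at the bottom of the regular region, we obtain the exact leading term $(1-2\alpha)\ln N$. Hence the unentangled regime observed below the onset of chaos is a finite-size effect, and almost maximal entanglement does not require chaos.
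\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system keeps its von Neumann entropy, so the irreversibility of a quench has to be measured by other quantities. Two are in common use. The diagonal entropy $S_d$ counts the energy levels populated by the quench \cite{Polkovnikov}. The entanglement entropy $\Se$ measures the information that a subsystem loses to its environment. In this paper we prove an inequality between them for the Dicke model \cite{Dicke}, and we use it to determine how much of the entanglement can be attributed to chaos.

L\'obez and Rela\~no \cite{LR} computed both entropies for $N=20$ and $30$ atoms. They found an abrupt increase of both at the onset of chaos, ending near the critical energy of the excited-state quantum phase transition (ESQPT). In the regular region they found a sizeable $S_d$ but almost no entanglement, and they concluded that the two entropies respond to different mechanisms.

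Entanglement has long been studied as a signature of chaos in this model \cite{Furuya,review}. The closest analytical result that we know is due to Lerose and Pappalardi \cite{LP}. They showed that $\Se$ grows as $\ln t$ along regular trajectories and linearly along chaotic ones, up to the Ehrenfest time. For coupled oscillators, Casati, Guarneri and Reslen \cite{Casati} used numerics and a count of phase-space cells to argue that $\Se$ saturates near $\ln(1/\hbar)$ in both cases. So a logarithmic growth with $N$ in the regular region has been anticipated. However, what is known about the Dicke model at long times is mainly numerical, both for the entanglement of the eigenstates \cite{Kloc,Villasenor} and for the spreading of coherent states over them \cite{PR,multifractal}. To our knowledge, no diverging lower bound on the long-time entanglement has been proved, nor any bound in terms of $S_d$.

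We obtain two results for the infinite-time average $\bSe$. The first is
\begin{equation}
\bSe\ \ge\ \max\left\{\tfrac12\ln N,\ \tfrac12S_d+\tfrac14\ln N\right\}-o(\ln N).
\label{eq:main}
\end{equation}
It needs no assumption about the classical motion. Since $\Se\le\ln(N+1)$, chaos can at most double the entanglement of a large system. The second result is that a quench of size $N^{-\alpha}$ gives $\bSe=(1-2\alpha+o(1))\ln N$. Thus one can come arbitrarily close to the maximum with an excitation energy per atom that tends to zero.

Several ideas in the proofs are borrowed. Time averages are handled as in the theory of equilibration \cite{Linden,Short}. The central estimate adapts the $L^4$ method of Fefferman, Carleson, Sj\"olin and H\"ormander \cite{Fefferman,CS,Hormander}, with the reduction to an evolution equation used by Koch, Tataru and Zworski \cite{KTZ}. A Schatten-norm version of that method, for a fixed curve in phase space, is due to Hong, Lai and Wang \cite{HLW}. Gains for orthonormal families in restriction estimates were found by Frank and Sabin \cite{FS}. Here we need an estimate for mixtures of eigenstates of a nonlinear Hamiltonian, and we prove it below.

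Section \ref{model} sets out the model and the tools. Section \ref{results} states and proves the results, and Sec.~\ref{conclusions} gives their consequences and limits.

\section{Model and protocol}
\label{model}

We work in the sector $J=N/2$ of
\begin{equation}
H=\omega a^\dagger a+\omega_0J_z+\frac{2\lambda}{\sqrt N}J_x(a+a^\dagger),
\end{equation}
with $\omega,\omega_0,\lambda>0$. The atoms are the system $S$ and the field is the environment $E$. The symbol $\hbar$ denotes the effective Planck constant $1/J$. With $\mathbf j=\hbar\mathbf J$ and $X+iP=\sqrt{2\hbar}\,a$, the operator $\hat h=\hbar H$ has the classical limit
\begin{equation}
h=\frac\omega2(X^2+P^2)+\omega_0j_z+2\lambda Xj_x,\qquad |\mathbf j|=1.
\end{equation}
Its equations of motion are
\begin{equation}
\dot X=\omega P,\qquad \dot P=-\omega X-2\lambda j_x,\qquad \frac{d\mathbf j}{dt}=(2\lambda X,0,\omega_0)\times\mathbf j .
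\label{eq:motion}
\end{equation}
For $\lambda>\lambda_c=\sqrt{\omega\omega_0}/2$ there are three \emph{stationary energies}, that is, values of $h$ at fixed points. One is the minimum $\varepsilon_{\rm gs}=-2\lambda^2/\omega-\omega\omega_0^2/(8\lambda^2)$, reached at two points related by parity. The others are $-\omega_0$, the critical energy studied in Ref.~\cite{LR}, and $+\omega_0$.

The protocol is that of Ref.~\cite{LR}. The system starts in the product coherent state at one of the minima for the coupling $\lambda_i$. It then evolves with a coupling $\lambda_f$, where $\lambda_i>\lambda_f>\lambda_c$. The variance of $H$ is $O(N)$, and $\langle\hat h\rangle$ tends to
\begin{equation}
\varepsilon_0=\frac{2\lambda_i(\lambda_i-2\lambda_f)}{\omega}+\frac{(2\lambda_f-3\lambda_i)\omega\omega_0^2}{8\lambda_i^3}.
\end{equation}
This function increases strictly with $\lambda_i$, starting from $\varepsilon_{\rm gs}$. So it is a stationary energy for only two values of $\lambda_i>\lambda_f$. From now on $\lambda=\lambda_f$.

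Write $|\psi(t)\rangle=\sum_nc_ne^{-iE_nt}|E_n\rangle$ and $p_n=|c_n|^2$. Let $w_k$ be the probability that the energy lies in the unit window $[k,k+1)$. We define
\begin{equation}
S_d=-\sum_np_n\ln p_n,\qquad S_c=-\sum_kw_k\ln w_k,\qquad \Se(t)=-\Tr\rho_S(t)\ln\rho_S(t),
\end{equation}
where $\rho_S(t)=\Tr_E|\psi(t)\rangle\langle\psi(t)|$. The difference $S_d-S_c\ge0$ is the part of the diagonal entropy produced inside the windows. An overline denotes $\limsup_{T\to\infty}T^{-1}\int_0^Tdt$ at fixed $N$. For $\Se$, which is almost periodic, this is a limit.

We use a weak form of the usual non-resonance condition \cite{Short}.

\medskip\noindent
\textbf{Condition (G).} \emph{The levels are non-degenerate, and each nonzero value of $E_a-E_b$ is taken by at most $K$ pairs $(a,b)$, with $K$ independent of $N$.}
\medskip

We identify a vector of the bipartite space with its matrix of coefficients, and $\|\cdot\|_p$ is the Schatten norm. Thus $\|\psi\|_2$ is the usual norm, $\|\psi\|_4^4=\Tr\rho_S^2$, and $\|\psi\|_\infty^2$ is the largest eigenvalue of $\rho_S$. Constants $C$ do not depend on $N$.

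For semiclassical estimates we embed the atomic space in $L^2(\mathbb R)$ by the Holstein--Primakoff map
\[
j_z=\hbar b^\dagger b-1,\qquad j_+=\sqrt\hbar\,b^\dagger(2-\hbar b^\dagger b)^{1/2},\qquad Y+i\eta=\sqrt{2\hbar}\,b .
\]
This does not change any entanglement. The disc $Y^2+\eta^2<4$ represents the sphere without its north pole. On a compact part of the disc, the square root can be replaced by a smooth, compactly supported function of $\hbar b^\dagger b$. There $\hat h$ acts as a pseudodifferential operator with principal symbol $h(z)$, where $z=(X,P,Y,\eta)$.

We call an operator \emph{negligible} if it maps $L^2$ to Schwartz functions with all seminorms $O(\hbar^\infty)$. A \emph{cutoff} in an open set is the Weyl quantization of a symbol supported in a fixed compact subset, with derivatives bounded uniformly in $\hbar$. We use the following standard facts \cite{Zworski}.
\begin{enumerate}
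\item[(a)] Up to negligible terms, the product of a cutoff and a pseudodifferential operator is a cutoff with no larger support. Principal symbols multiply, and a commutator gains a factor $\hbar$ (Chap.~4).
\item[(b)] Conjugation by a propagator transports principal symbols along the classical flow (Egorov's theorem, Sec.~11.1).
\item[(c)] For short times, a propagator applied to a cutoff is an oscillatory integral whose phase solves the Hamilton--Jacobi equation, up to $O(\hbar^\infty)$ (Sec.~10.2).
\item[(d)] Let $\rho_N$ be stationary states with $\Tr\rho_N(\hat h-\varepsilon_0)^2\to0$. Along a subsequence, the expectation of each cutoff converges to the integral of its principal symbol against a probability measure $\mu$. This measure is supported on $h=\varepsilon_0$ and is invariant under the flow (Chap.~5, applied in two charts around opposite poles).
\end{enumerate}

\section{Analytical results}
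\label{results}

\noindent\textbf{Theorem 1.} \emph{Assume (G). Take any initial states with $\langle(\hat h-\varepsilon_0)^2\rangle\to0$, where $\varepsilon_0$ is not a stationary energy. Then}
\begin{equation}
\bSe\ \ge\ \tfrac12\ln N+\tfrac12(S_d-S_c)-o(\ln N).
\label{eq:thm1}
\end{equation}

An integer variable with variance $O(N)$ has entropy at most $\frac12\ln N+O(1)$. For the quench we therefore have $S_c\le\frac12\ln N+O(1)$, as well as $S_c\le S_d$. So Eq.~\eqref{eq:thm1} gives Eq.~\eqref{eq:main}. Lemma 1 below proves (G) for almost all parameters.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\omega_0/\omega$ be transcendental and $0<\alpha<1/2$. For almost every $\lambda_f>\lambda_c$, the quench with $\lambda_i=\lambda_f+N^{-\alpha}$ gives}
\begin{equation}
\bSe=\left(1-2\alpha+o(1)\right)\ln N .
\end{equation}

\subsection{Equilibration}

\noindent\textbf{Lemma 1.} \emph{If $\omega_0/\omega$ is transcendental, then (G) holds with $K=2$ for all $N$ and all $\lambda$ outside a countable set.}

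\medskip\noindent\emph{Proof.}
$H(\lambda)$ is a self-adjoint analytic family of type (A) with compact resolvent. Its spectrum therefore consists of branches $E_{n,m}(\lambda)$ that are analytic on the whole real axis \cite{Kato}. They start from the distinct values $\omega n+\omega_0m$. An equality between two levels or two gaps holds either identically or for countably many $\lambda$. So it is enough to count the identities $E_a-E_b\equiv E_c-E_d$ with $a\ne b$.

With $\gamma=\lambda/\sqrt N$, perturbation theory gives
\begin{equation}
E_{n,m}=\omega n+\omega_0m+2\gamma^2\,\frac{\omega[J(J+1)-m^2]+\omega_0(2n+1)m}{\omega_0^2-\omega^2}+O(\gamma^4).
\end{equation}
Because $\omega_0/\omega$ is irrational, an identity forces the pairs $(a,b)$ and $(c,d)$ to share the four numbers
\[
k=n_a-n_b,\qquad l=m_a-m_b,\qquad m_a^2-m_b^2,\qquad (2n_a+1)m_a-(2n_b+1)m_b .
\]
If $l\ne0$, these numbers determine $a$ and $b$. If $l=0$, then $k\ne0$ and all four levels have the same $m$.

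In that case we use the coefficient of $\gamma^6$. Up to a power of $\omega$, it is a rational function of $\omega_0/\omega$ with rational coefficients. An equality between such functions at a transcendental point holds identically. Hence we may compare their residues at $\omega_0=3\omega$.

This pole comes only from the intermediate states $(n\mp3,m\pm1)$, which occur at the middle of a six-step path. Let $\ell_m^2=J(J+1)-m(m+1)$. At $\omega_0=3\omega$, the three paths from $(n,m)$ to $(n-3,m+1)$ add up to
\[
\gamma^3\sqrt{n(n-1)(n-2)}\;\ell_m\,\frac{\ell_{m+1}^2-2\ell_m^2+\ell_{m-1}^2}{8\omega^2}
=-\gamma^3\sqrt{n(n-1)(n-2)}\,\frac{\ell_m}{4\omega^2}.
\]
The amplitude to $(n+3,m-1)$ is that of the reverse process. The pole term is thus $\gamma^6r_m(n)/[16\omega^4(3\omega-\omega_0)]$, with
\[
r_m(n)=n(n-1)(n-2)\ell_m^2-(n+1)(n+2)(n+3)\ell_{m-1}^2 .
\]
This polynomial has degree three if $m\ne0$ and degree two if $m=0$. Therefore $r_m(n+k)-r_m(n)$ takes each value for at most two values of $n$. \hfill$\square$

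\medskip
Let $F_t(\tau)$ be the sum of the eigenvalues of $\rho_S(t)$ that exceed $\tau$. Then
\begin{equation}
\Se(t)=\int_0^\infty\left[1-F_t(e^{-x})\right]dx .
\label{eq:layer}
\end{equation}
The next lemma bounds $F_t$ by stationary quantities. Its fourth-moment computation is that of Refs.~\cite{Linden,Short}.

\medskip\noindent
\textbf{Lemma 2.} \emph{Assume (G). Split $|E_n\rangle=G_n+R_n$ for $n$ in a finite set $\mathcal N$, and let}
\[
M=\Big\|\sum_{n\in\mathcal N}p_nG_nG_n^\dagger\Big\|_2^2+K\Big\|\sum_{n\in\mathcal N}p_nG_n^\dagger G_n\Big\|_2^2 .
\]
\emph{Then}
\begin{equation}
\Big(\overline{F_t(\tau)}\Big)^{1/2}\le\Big(\sum_{n\notin\mathcal N}p_n\Big)^{1/2}+\Big(\sum_{n\in\mathcal N}p_n\|R_n\|_2^2\Big)^{1/2}+\Big(\frac M\tau\Big)^{1/4}.
\label{eq:F}
\end{equation}

\noindent\emph{Proof.}
Put $\Psi(t)=\sum_{\mathcal N}c_ne^{-iE_nt}G_n$. We group the terms of $\Psi\Psi^\dagger$ by frequency and apply the Cauchy--Schwarz inequality to each group of nonzero frequency. This gives
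\[
\overline{\|\Psi\|_4^4}\le\Big\|\sum_ap_aG_aG_a^\dagger\Big\|_2^2+K\sum_{a,b}p_ap_b\|G_aG_b^\dagger\|_2^2=M,
\]
because $\|G_aG_b^\dagger\|_2^2=\Tr(G_a^\dagger G_aG_b^\dagger G_b)$.

Let $Q_t$ project on the eigenvalues of $\rho_S(t)$ above $\tau$. Its rank is at most $1/\tau$, and $F_t(\tau)=\|Q_t\psi(t)\|_2^2$. H\"older's inequality gives $\|Q_t\Psi\|_2\le\tau^{-1/4}\|\Psi\|_4$. The rest of $\psi(t)$ consists of the levels outside $\mathcal N$ and of $\sum_{\mathcal N}c_ne^{-iE_nt}R_n$. The root-mean-square norms of these two parts are the first two terms of Eq.~\eqref{eq:F}. The triangle inequality completes the proof. \hfill$\square$

\subsection{Entropy growth}

We first need a crude count of levels. At $\omega_0=0$ the spectrum is $\omega n-4\lambda^2m^2/(N\omega)$, and $\|\omega_0J_z\|=\omega_0J$. Hence the number $L_k$ of levels in the window $[k,k+1)$ satisfies
\begin{equation}
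L_k\le CN(N+|k|).
\label{eq:count}
\end{equation}

The main step is the following estimate. It says that a mixture of $d$ equally weighted levels from one window has, locally, reduced purities of order at most $(Nd)^{-1/2}$.

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $h(z_0)=\varepsilon_0$, with $Pj_y\ne0$ at $z_0$. There are a neighborhood $\mathcal U$ of $z_0$ and $\delta_0>0$ with the following property. Let $A$ be a cutoff in $\mathcal U$. Let $\Pi$ be the spectral projector of $H$ on $[k,k+1)$, where $|\hbar k-\varepsilon_0|<\delta_0$, and let $\sigma=\Pi\sigma\Pi\ge0$. Then, uniformly in $k$ and $\sigma$,}
\begin{equation}
\|\Tr_SA\sigma A^\dagger\|_2^2+\|\Tr_EA\sigma A^\dagger\|_2^2\le C\hbar^{1/2}\|\sigma\|_1\|\sigma\|_2 .
\label{eq:local}
\end{equation}

\noindent\emph{Proof.}
Put $\varepsilon=\hbar k$. All the constructions below depend smoothly on $\varepsilon$ near $\varepsilon_0$. By Eq.~\eqref{eq:count}, $\|\sigma\|_1\le CN\|\sigma\|_2$, so errors $O(\hbar^\infty)\|\sigma\|_1^2$ can be absorbed in the right-hand side.

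\emph{(i) Geometry.} Let $z_E=(X,P)$ and $z_S=y=(Y,\eta)$. The mixed Hessian of $h$, evaluated on the velocities of the two subsystems, is
\begin{equation}
\mathcal C=\sum_{i,l}\frac{\partial^2h}{\partial z_E^i\partial z_S^l}\,\dot z_E^i\dot z_S^l=2\lambda\dot X\frac{dj_x}{dt}=-2\lambda\omega\omega_0Pj_y .
\label{eq:C}
\end{equation}
It is nonzero at $z_0$. We bound the first term of Eq.~\eqref{eq:local} using only $\mathcal C\ne0$ and $\partial_Ph\ne0$. The second term then follows by exchanging the subsystems. Indeed, $\mathcal C$ is symmetric, and $\mathcal C\neq0$ implies $\dot z_S\ne0$. So $\partial_\eta h\ne0$ after a rotation of the $y$ plane, which is a unitary acting on the atoms alone.

Translate $X$ so that $z_0=(0,P_0,y_0)$. Near $z_0$ we can write
\[
h-\varepsilon=e(z)\,[P+f(X,y)],\qquad e\ne0,
\]
and we extend $f$ to a real function with compact support. The derivative of $P+f$ along each of $\dot z_E$ and $\dot z_S$ vanishes on the energy shell. Derivatives of $e$ therefore drop out of Eq.~\eqref{eq:C}, which becomes $|\mathcal C|=|e^3\{f,\partial_Xf\}|$. Hence the vectors
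\begin{equation}
v_1=\nabla_yf(0,y_0),\qquad v_2=\nabla_y\partial_Xf(0,y_0)
\end{equation}
are linearly independent. We take $\mathcal U$ to be a box of half-width $r$ around $z_0$, with $r$ small.

\emph{(ii) The field coordinate as a time.} Let $\hat f(X)$ be the quantization of $f(X,\cdot)$ on the atomic space. Define the unitary $U(X)$ by $-i\hbar\partial_XU+\hat fU=0$ and $U(0)=1$. For any cutoff $B$ in $\mathcal U$, the factorization and fact (a) give, up to negligible terms,
\begin{equation}
(P+\hat f)B\Pi=\hbar\left[B_1\Pi\,(H-k)\Pi+B_2\Pi\right].
\label{eq:factor}
\end{equation}
Here $B_1$ and $B_2$ are again cutoffs in $\mathcal U$, and $\|(H-k)\Pi\|\le1$. Changing $B$ by a negligible term, we may assume that $B\Pi\psi$ vanishes for $|X|\ge r$. Then
\begin{equation}
(B\Pi\psi)(X)=\frac i\hbar\int_{-r}^XU(X)U(x)^\dagger\big[(P+\hat f)B\Pi\psi\big](x)\,dx .
\label{eq:duhamel}
\end{equation}
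Equations \eqref{eq:factor} and \eqref{eq:duhamel} show that the map $\psi\mapsto(B\Pi\psi)(X)$ has norm at most $C$, uniformly in $X$. We apply this to the cutoffs $B_1$ and $B_2$ that arise from $B=A$, and obtain
\begin{equation}
(A\Pi\psi)(X)=\int_{-r}^XU(X)D(x)\psi\,dx,\qquad \|D(x)\|\le C .
\label{eq:rep}
\end{equation}

For an operator $R$, put $\nu(R)=\|\Tr_SR\sigma R^\dagger\|_2^{1/2}$. This is the Schatten 4-norm of $R\sigma^{1/2}$, regarded as a matrix whose rows are labeled by $X$. So $\nu$ is a seminorm, and $\nu(R)\le\|R\|\,\|\sigma\|_1^{1/2}$.

Let $\chi(y)$ be real, equal to one on the projection of $\mathcal U$, and supported within a distance $O(r)$ of $y_0$. Then $\hat\chi A-A$ is negligible. The triangle inequality for $\nu$, applied to Eq.~\eqref{eq:rep}, reduces the problem to bounding
\begin{equation}
I_x=\iint_{|X|,|X'|<r}\big|\Tr[W(X,X')\sigma_x]\big|^2dX\,dX'
\end{equation}
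uniformly in $x$. Here
\[
W(X,X')=U(X)^\dagger\hat\chi^2U(X'),\qquad \sigma_x=D(x)\sigma D(x)^\dagger ,
\]
and $\|\sigma_x\|_p\le C\|\sigma\|_p$ for $p=1,2$.

\emph{(iii) The phase.} The operator $W$ solves $-i\hbar\partial_XW=(U^\dagger\hat fU)W$. By fact (b), its value at $X=X'$ is a cutoff near $y_0$. Also by (b), $U^\dagger\hat fU$ is pseudodifferential. Its principal symbol $\tilde f$ satisfies $\tilde f=f$ and $\partial_X\tilde f=\partial_Xf$ at $X=0$, since $\{f,f\}=0$. By fact (c), up to $O(\hbar^\infty)$, the kernel of $W$ is
\[
\frac1{2\pi\hbar}\int e^{i[\Phi(X,X',y)-Y'\eta]/\hbar}\,g(X,X',y)\,d\eta .
\]
The amplitude $g$ has bounded derivatives and is supported within $O(r)$ of $y_0$. The phase obeys $\partial_X\Phi=\tilde f(X,Y,\partial_Y\Phi)$, with $\Phi=Y\eta$ at $X=X'$. Setting $u=X-X'$, we get
\begin{equation}
\Phi=Y\eta+u\,\varphi(X,u,y),\qquad \varphi(X,0,y)=\tilde f(X,y).
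\end{equation}
Therefore $\Tr(W\sigma_x)=(2\pi\hbar)^{-1}\,\mathcal T\tilde\sigma+O(\hbar^\infty)\|\sigma\|_1$, where
\[
(\mathcal T\tilde\sigma)(X,u)=\int e^{i\Phi/\hbar}g\,\tilde\sigma\,d^2y,\qquad
\tilde\sigma(y)=\int e^{-iY'\eta/\hbar}\sigma_x(Y',Y)\,dY' .
\]
Plancherel's theorem gives $\|\tilde\sigma\|_{L^2}^2=2\pi\hbar\|\sigma_x\|_2^2$.

\emph{(iv) Orthogonality.} The kernel of $\mathcal T\mathcal T^\dagger$ is an oscillatory integral over $y$ with phase
\[
u\varphi(X,u,y)-u_1\varphi(X_1,u_1,y)=(u-u_1)\phi_1(y)+u_1(X-X_1)\phi_2(y).
\]
Here $\phi_1$ is an average of $\partial_u(u\varphi)$ and $\phi_2$ is an average of $\partial_X\varphi$. Both have bounded derivatives, and $\nabla\phi_l=v_l+O(r)$.

Put $\zeta=|u-u_1|+|u_1||X-X_1|$. Since $v_1$ and $v_2$ are independent, the gradient of the phase is at least $\zeta/C$ for small $r$. All its derivatives are $O(\zeta)$. Three integrations by parts then bound the kernel by $C(1+\zeta/\hbar)^{-3}$.

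Restrict $\mathcal T$ to $|u|\ge\delta$. There $\zeta\ge|u-u_1|+\delta|X-X_1|$, and Schur's test gives $\|\mathcal T\|^2\le C\hbar^2/\delta$. On the strip $|u|<\delta$ we use $|\Tr W\sigma_x|\le C\|\sigma\|_1$ instead. Altogether,
\begin{equation}
I_x\le C\delta\|\sigma\|_1^2+C\frac\hbar\delta\|\sigma\|_2^2+O(\hbar^\infty)\|\sigma\|_1^2 .
\end{equation}
The choice $\delta=\hbar^{1/2}\|\sigma\|_2/\|\sigma\|_1$ proves the lemma. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.}
It suffices to show that every sequence of values of $N$ has a subsequence along which Eq.~\eqref{eq:thm1} holds. By fact (d), we may assume that $\rho_{\rm eq}=\sum_np_n|E_n\rangle\langle E_n|$ has a limiting invariant measure $\mu$ on the shell $h=\varepsilon_0$.

We first show that $\mu$ gives no weight to the set $Z=\{Pj_y=0\}$, where Lemma 3 does not apply. Suppose that a trajectory spends a positive amount of time in $Z$. By analyticity, $P\equiv0$ or $j_y\equiv0$ along it. If $P\equiv0$, Eq.~\eqref{eq:motion} makes $X$ and $j_x$ constant, so $j_y\equiv0$ as well. If $j_y\equiv0$, then $j_x$ and $j_z$ are constant and $\omega_0j_x=2\lambda Xj_z$. Here $j_z\ne0$, since otherwise $\mathbf j=0$. So $X$ is constant and the trajectory is a fixed point, which the hypothesis on $\varepsilon_0$ excludes. Every trajectory on the shell thus spends zero time in $Z$, and invariance gives $\mu(Z)=0$.

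Fix small $\beta,\kappa>0$. Choose a compact subset of the shell that avoids $Z$ and has measure greater than $1-\beta^2$. It avoids the north pole, which lies in $Z$. Cover it with finitely many neighborhoods from Lemma 3, and let $\delta_0$ be the smallest of the corresponding constants. A partition of unity gives a finite sum $A$ of cutoffs whose symbol takes values in $[0,1]$ and equals one on the compact set. Hence
\begin{equation}
\sum_np_n\big\|(1-A)|E_n\rangle\big\|_2^2\le\beta^2+o(1).
\label{eq:rest}
\end{equation}
By the triangle inequality for $\nu$, Eq.~\eqref{eq:local} holds for this $A$, with a constant depending on $\beta$.

For a level in the window $k$, put $\pi_n=p_n/w_k$. For $d\ge1$ define
\[
\Lambda(d)=\sum_{\pi_n>1/d}p_n .
\]
Let $\mathcal N$ consist of the levels with $\pi_n\le1/d$ in the windows with $|\hbar k-\varepsilon_0|<\delta_0$. The remaining levels have total weight at most $\Lambda(d)+o(1)$.

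Let $\sigma_k$ be the part of $\rho_{\rm eq}$ carried by the levels of $\mathcal N$ in the window $k$. Then $\|\sigma_k\|_1\le w_k$ and $\|\sigma_k\|_2\le w_kd^{-1/2}$. By Lemma 3, each partial trace of $A\sigma_kA^\dagger$ has 2-norm at most $Cw_k(Nd)^{-1/4}$. Summing over $k$, we find that Lemma 2 applies with $G_n=A|E_n\rangle$ and $M\le C(Nd)^{-1/2}$. Together with Eq.~\eqref{eq:rest}, it gives
\begin{equation}
\overline{F_t\big(N^\kappa(Nd)^{-1/2}\big)}\le\Lambda(d)+3\beta+o(1),
\label{eq:dist}
\end{equation}
uniformly in $d\ge1$.

We insert this in Eq.~\eqref{eq:layer}. For $x\le x_0=(\frac12-\kappa)\ln N$ we use $d=1$, for which $\Lambda=0$. For $x=x_0+s/2$, with $0\le s\le3\ln N$, we use $d=e^s$. The result is
\begin{equation}
\bSe\ge\left(\tfrac12-\kappa-6\beta-o(1)\right)\ln N+\frac12\int_0^{3\ln N}\left[1-\Lambda(e^s)\right]ds .
\end{equation}
Extended to infinity, the integral equals $-\sum_np_n\ln\pi_n=S_d-S_c$. Moreover, $1-\Lambda(e^s)\le e^{-s}\sum_kw_kL_k$, and this sum is $O(N^2)$ by Eq.~\eqref{eq:count}. So the omitted tail is $O(1/N)$. Since $\beta$ and $\kappa$ are arbitrary, the theorem follows. \hfill$\square$

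\medskip
The proof is unchanged if $\omega_0$ is shifted by $O(1/N)$, since this only adds a term of order $\hbar$ to the symbol of $\hat h$. Such a shift can make $\omega_0/\omega$ transcendental. By Lemma 1, Eq.~\eqref{eq:main} therefore also covers the resonant model of Ref.~\cite{LR}, up to a detuning that vanishes as fast as we like, for all but countably many $\lambda_f$.

\subsection{Regular region}

\noindent\emph{Proof of Theorem 2.}
We discard the countable set of couplings where (G) fails, and put $\Delta=N^{-\alpha}$.

\emph{(i) Rescaling.} Around the minimum $z_*$ next to the initial state, let
\[
z=z_*+\Delta z',\qquad \hbar'=\hbar/\Delta^2=2N^{2\alpha-1}.
\]
This change of variables acts on the atoms and the field separately. The operator $\hat h'=(\hat h-\varepsilon_{\rm gs})/\Delta^2$ is semiclassical in $\hbar'$, uniformly in $\Delta$. Its principal symbol tends to a quadratic form $\Omega_1I_1+\Omega_2I_2$, where $I_1$ and $I_2$ are the actions of the normal modes \cite{Emary}.

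To describe these modes, write $j_x=\sin\vartheta$ and $j_z=-\cos\vartheta$ on the circle $j_y=0$. At the minimum, $\cos\vartheta=\xi\equiv\lambda_c^2/\lambda^2$ and $X=-2\lambda\sin\vartheta/\omega$. With $\Omega_0=4\lambda^2/\omega$, small oscillations obey
\begin{equation}
\frac{d^2}{dt^2}\begin{pmatrix}\delta X\\ \delta\vartheta\end{pmatrix}
=-\begin{pmatrix}\omega^2&2\lambda\xi\omega\\ 2\lambda\xi\Omega_0&\Omega_0^2\end{pmatrix}\begin{pmatrix}\delta X\\ \delta\vartheta\end{pmatrix}.
\label{eq:modes}
\end{equation}
The eigenvalues of this matrix are $\Omega_1^2$ and $\Omega_2^2$. Their ratio is analytic in $\lambda$. It is not constant, because the determinant vanishes as $\lambda\to\lambda_c$ while the trace does not.

The initial state is a wave packet concentrated at $z_0'=dz_*/d\lambda$. In the variables of Eq.~\eqref{eq:modes}, this vector is proportional to $(-(1+\xi^2)/\omega,\ \xi/\lambda)$. It is an eigenvector only if $\Omega_0^2+\omega_0^2=2\omega^2$. We discard that value of $\lambda$, so both initial actions $I_1^0$ and $I_2^0$ are positive.

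Up to a weight $o(1)$, only the levels on which $\hat h'$ lies below a fixed constant are populated. There are $O(N^2)$ of them. For these levels, $\hat h-\hbar E_n$ is elliptic away from the two minima. So, up to $O(N^{-\infty})$, each eigenstate is a sum $\psi_++\psi_-$ of approximate eigenstates localized near them. Ellipticity of $\hat h'$ at large $|z'|$ then confines $\psi_+$ to a fixed ball in $z'$. As the level is non-degenerate, $\psi_-$ is the parity image of $\psi_+$ up to a sign. Parity is a product of local unitaries.

Up to a weight $o(1)$, the atoms thus stay at all times in a subspace of dimension $O(1/\hbar')$. Their full space has dimension $N+1$. This proves the upper bound
\[
\Se(t)\le\ln(1/\hbar')+o(\ln N).
\]

\emph{(ii) Eigenstates.} We use the quantum Birkhoff normal form \cite{Sjostrand,Charles}, in the following version. Fix an integer $L$, and suppose that $k_1\Omega_1+k_2\Omega_2\ne0$ for integers with $0<|k_1|+|k_2|\le L+1$. Then there is a unitary $V$ such that, on states localized in the ball,
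\begin{equation}
V^\dagger\hat h'V=\mathcal K(\hat I_1,\hat I_2)+O(\Delta^L).
\end{equation}
It is a finite product of factors $\exp(i\Delta^l\hat g_l/\hbar')$, with $l\ge1$ and $\hat g_l$ self-adjoint cutoffs. The polynomial $\mathcal K$ has coefficients smooth in $\lambda$, and $\nabla_I\mathcal K=(\Omega_1,\Omega_2)+O(\Delta)$. We take $L>10/\alpha$.

Work in a compact interval of $\lambda$ on which these resonances are absent and $(\Omega_1/\Omega_2)'\ne0$. Countably many such intervals cover almost every $\lambda>\lambda_c$. For two Fock labels $\mathbf n\ne\mathbf n'$ with bounded actions, the eigenvalues of $\mathcal K$ differ by
\[
\hbar'(\mathbf n-\mathbf n')\cdot\left[(\Omega_1,\Omega_2)+O(\Delta)\right],
\]
with the error controlled in $C^2$ as a function of $\lambda$. Divide this function by $\hbar'|\mathbf n-\mathbf n'|\ge1/N$. The quotient has bounded second derivative, and the sum of its modulus and that of its first derivative is bounded below. So the two eigenvalues lie within $N^{-7}$ of each other only on a set of couplings of measure $O(N^{-6})$.

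There are $O(N^4)$ pairs of labels. By the Borel--Cantelli lemma, for almost every $\lambda$ all these eigenvalues are separated by $N^{-7}$ when $N$ is large. Since $V^\dagger\psi_+$ solves the eigenvalue equation of $\mathcal K$ up to $O(\Delta^L)$, it follows that
\begin{equation}
\psi_+=\text{const}\times V|\mathbf n\rangle+O(N^{-3})
\end{equation}
for a single Fock state $|\mathbf n\rangle$.

The state $V|\mathbf n\rangle$ is localized on the torus with actions $\hbar'\mathbf n+o(1)$. Its overlap with the initial state is $O(N^{-\infty})$ if that torus stays away from $z_0'$. Hence levels with $\hbar'\mathbf n=(I_1^0,I_2^0)+o(1)$ carry a weight $1-o(1)$. We take them as the set $\mathcal N$. For these levels, the phase-space distribution of $V|\mathbf n\rangle$ tends to the uniform measure on the torus $I=I^0$.

\emph{(iii) Entanglement on the torus.} Rescale $X$ and $Y$ separately so that both masses equal one. The normal coordinates $q_1,q_2$ are then obtained from $X,Y$ by a rotation through an angle $\theta$. We have $\sin2\theta\ne0$, because the off-diagonal entries in Eq.~\eqref{eq:modes} do not vanish.

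Where $\dot q_1\dot q_2\ne0$, the torus is locally the graph $(P,\eta)=\nabla\Theta(X,Y)$ of a function $\Theta=\Theta_1(q_1)+\Theta_2(q_2)$, with $\Theta_l''=-\Omega_l^2q_l/\dot q_l$. Therefore
\begin{equation}
|\partial_X\partial_Y\Theta|=\frac{|\sin2\theta|}2\left|\Omega_1^2\frac{q_1}{\dot q_1}-\Omega_2^2\frac{q_2}{\dot q_2}\right|,
\end{equation}
which is nonzero almost everywhere on the torus.

Take a small neighborhood of a point where it is nonzero. The state $V|\mathbf n\rangle$ is a joint eigenstate of the operators $V\hat I_lV^\dagger$, whose principal symbols are $I_l+O(\Delta)$ and Poisson commute. For large $N$, their joint level set is again a graph $\nabla\Theta$ in this neighborhood, with $|\partial_X\partial_Y\Theta|$ bounded below. The functions $P-\partial_X\Theta$ and $\eta-\partial_Y\Theta$ are smooth combinations of the two equations of the level set. As in Eq.~\eqref{eq:factor}, a cutoff $B$ in the neighborhood therefore satisfies
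\[
(P-\partial_X\Theta)BV|\mathbf n\rangle=\hbar'B'V|\mathbf n\rangle+O(N^{-\infty}),
\]
with another cutoff $B'$, and likewise for $\eta$. Applying this twice, we find
\[
BV|\mathbf n\rangle=v(X,Y)\,e^{i\Theta/\hbar'}+O(N^{-\infty}),
\]
where $v$ is compactly supported and bounded in the Sobolev space $H^2$.

H\"ormander's theorem \cite{Hormander} states that a kernel $\chi(X,Y)e^{i\Theta/\hbar'}$, with $\chi$ smooth and compactly supported where $\partial_X\partial_Y\Theta\ne0$, has operator norm $O(\hbar'^{1/2})$. Choose $\chi=1$ on the support of $v$, and expand $v$ in a Fourier series on a square. The series converges absolutely, with a bounded sum of moduli, and each term is a function of $X$ times a function of $Y$. Hence $\|BV|\mathbf n\rangle\|_\infty\le C\hbar'^{1/2}$.

Finitely many such neighborhoods cover all but an arbitrarily small part of the torus, and parity treats $\psi_-$ in the same way. So for each $\beta\in(0,1)$, all large $N$ and all $n\in\mathcal N$,
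\[
|E_n\rangle=G_n+R_n,\qquad \|R_n\|_2\le\beta,\qquad \|G_n\|_\infty^2\le C\hbar' .
\]
Lemma 2 applies with $M\le C\hbar'$, and gives $\overline{F_t(N^\kappa\hbar')}\le\beta^2+o(1)$ for each $\kappa>0$. By Eq.~\eqref{eq:layer}, $\bSe\ge\ln(1/\hbar')-o(\ln N)$. This matches the upper bound. \hfill$\square$

\subsection{Onset of chaos and ESQPT}

Since $\Se\le\ln(N+1)$, Eq.~\eqref{eq:main} implies $S_d\le(\frac32+o(1))\ln N$. When this upper value is attained, the same equation gives
\begin{equation}
S_d=\left(\tfrac32-o(1)\right)\ln N\quad\Longrightarrow\quad\bSe=\left(1-o(1)\right)\ln N .
\label{eq:chaos}
\end{equation}
The left-hand side describes a state that fills the roughly $N^{3/2}$ levels within its energy spread. This is expected for a chaotic quench \cite{PR,multifractal}, but we have not proved it. What Eq.~\eqref{eq:chaos} shows is that such a filling suffices for maximal entanglement. No random-matrix assumption on the eigenstates is needed.

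A heuristic count explains the coefficients. Consider a state that fills a tube of radius $r\ge N^{-1/2}$ around a periodic orbit, with an energy spread $\sqrt N$. It has $S_d\approx\ln(N^{3/2}r^2)$ and $\Se\approx\ln(Nr)$. These values give equality in Eq.~\eqref{eq:main} for every $r$.

The bound has the same form on both sides of the ESQPT, which enters only as an excluded energy. At the corresponding fixed point, the mechanism behind Lemma 3 does fail. The product state $|0\rangle\otimes|J,-J\rangle$ sits at that point and satisfies
\[
(H+\omega_0J)\,|0\rangle\otimes|J,-J\rangle=\lambda\,|1\rangle\otimes|J,-J+1\rangle .
\]
It is unentangled, although its energy spread is independent of $N$. In this sense the critical point is a place where entanglement can be avoided.

Finally, a rough estimate shows why the regular region looks unentangled in small systems. For $\omega=\omega_0=1$, $\lambda_f=2.5$ and $\lambda_i=3$, the amplitude $|X|$ oscillates between about $4$ and $6$. The spin follows the effective field, whose angle with the $x$ axis is about $\omega_0/(2\lambda_f|X|)$. So it moves by only about $0.02$ rad. A spin coherent state has an angular width $J^{-1/2}$, about $0.3$ rad for the sizes in Ref.~\cite{LR}. The motion becomes larger than this width only when $N$ reaches several thousand.

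\section{Conclusions}
\label{conclusions}

We have studied the entropies produced by a quench in the Dicke model, taking the limit of infinite time before the thermodynamic limit. Three conclusions follow.

First, the diagonal entropy forces entanglement. At leading order, the lower bound on $\bSe$ rises by half of any diagonal entropy produced inside the unit energy windows. A maximal $S_d$ implies a maximal $\bSe$.

Second, there is no unentangled phase. For almost all parameters, every fixed quench of the protocol, with two possible exceptions, produces at least half of the maximal entanglement entropy. The jump from almost zero to almost $\ln(N+1)$ found in Ref.~\cite{LR} cannot survive at large $N$.

Third, chaos is not needed to reach the maximum. Letting $\alpha$ decrease slowly in Theorem 2 gives quenches whose size tends to zero and for which $\bSe/\ln N\to1$. The classical motion in this limit is that of two harmonic modes.

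These results have limits. They give no estimate of the time needed to reach the average. At exact resonance, $\omega=\omega_0$, condition (G) remains an assumption. For a fixed quench in the regular region, we have only located $\bSe/\ln N$ between $\frac12$ and $1$. Theorem 2 suggests that the value is typically $1$, and proving this would require control of the exact eigenstates in the presence of classical resonances.

\end{document}
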